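# A short construction of a $T_3$-space omitting many cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shelah's theorem that, for each infinite cardinal $\lambda$, some zero-dimensional Hausdorff space of size $2^{2^\lambda}$ has no closed subset whose size lies in $[\lambda,2^{2^\lambda})$. One construction inside a Cantor cube covers all uncountable $\lambda$, regular or singular.

## §0 Introduction

Juhász asked which cardinals can be missing among the sizes of the closed subspaces of a space. Compactness limits the gaps. By [Ju], if $\theta$ is regular and uncountable, then a compact Hausdorff space with more than $\theta$ points has a closed subspace of size between $\theta$ and $\sum_{\nu<\theta}2^{2^\nu}$. Many singular cardinals can still be omitted [JuSh]. Without compactness, Goldstern, Judah and Shelah [GJSh] used $\diamondsuit_{\lambda^+}$ to build a regular space with a gap starting at $\lambda$, and deduced that some regular space always omits $\aleph_2$. Shelah [Sh] then obtained the following in ZFC. The gap cannot be longer, since $\lambda$ points of a Hausdorff space have at most $2^{2^\lambda}$ points in their closure.

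**0.1 Theorem** (Shelah). *Let $\lambda$ be an infinite cardinal. Some $T_3$-space $X$ with a base of clopen sets has cardinality $2^{2^\lambda}$ and satisfies $|Y|=|X|$ whenever $Y\subseteq X$ is closed and $|Y|\ge\lambda$.*

The proof in [Sh], the only earlier one known to us, builds the clopen sets by induction along a tree, together with an ultrafilter for each prospective limit point. It is then modified twice, first for singular $\lambda$ and then to reach $2^{2^\lambda}$ points.

Here the topology is that of a Cantor cube, and only the points have to be chosen. One formula defines $2^{2^\lambda}$ points, any $\lambda$ of which have dense projection to a large set of coordinates. "Large" refers to a $\lambda^+$-complete filter, so this property survives if every point is changed on a small set. By compactness, such a change can move a point into the closure of any $\lambda$ earlier ones.

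Dense projections, and changing a few coordinates to create limit points, come from the work of Hajnal and Juhász on hereditarily finally dense sets [HJ1], [HJ2], which uses forcing or CH. From [Sh] we take the use of disjoint stationary sets and Fodor's lemma to handle $\lambda$ sequences at once, the passage to successor cardinals below a singular $\lambda$, the use of the Engelking–Karłowicz theorem, and the plan of making points limits of earlier points. What we add is the filter and the formula of Stages B and C. They provide dense projections in ZFC and remove the need to construct a topology or ultrafilters.

**0.2 Classical facts.** Let $\lambda$ be infinite and $\kappa=2^{2^\lambda}$.

(a) (Fodor; see [Je, Chapter 8].) A regressive function on a stationary subset of a regular uncountable cardinal is constant on a stationary set.

(b) (Ulam; see [Je, Chapter 8].) If $\nu$ is an infinite cardinal, then $\nu^+$ can be partitioned into $\nu^+$ stationary sets.

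(c) (Hewitt–Marczewski–Pondiczery; see [En, 2.3.15].) If $|H|\le 2^\lambda$, then the cube $\{0,1\}^H$ has a dense subset of size at most $\lambda$.

(d) (Engelking–Karłowicz [EK].) There is a set $H$ of at most $2^\lambda$ functions from $\kappa$ to $\lambda$ such that every partial function from $\kappa$ to $\lambda$ of size at most $\lambda$ extends to a member of $H$.

We recall the proof of this form of (d). Let $\mu=2^\lambda$ and identify $\kappa$ with $\mathcal P(\mu)$. Take all functions $z\mapsto g(z\cap a)$, where $a\in[\mu]^{\le\lambda}$ and $g:\mathcal P(a)\to\lambda$ is nonzero in at most $\lambda$ places. There are at most $\mu^\lambda=\mu$ of them. They suffice because any family of at most $\lambda$ subsets of $\mu$ has pairwise distinct traces on some such $a$.

The construction for uncountable $\lambda$ occupies §1. In §2 we recall the classical case $\lambda=\aleph_0$ and conclude.

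## §1 The uncountable case

**1.1 Theorem.** *Let $\lambda>\aleph_0$ and $\kappa=2^{2^\lambda}$. There is a subspace $X$ of a Cantor cube such that $|X|=\kappa$ and every subset of $X$ of size $\lambda$ has $\kappa$ points in its closure in $X$.*

*Proof.*

**Stage A: A filter on $\lambda$.** Let $\Theta=\{\nu^+:\nu\text{ a cardinal},\ \aleph_0\le\nu<\lambda\}$. Every ordinal below $\lambda$ is below some member of $\Theta$. Put $C\subseteq\lambda$ into $D$ if there is $\varepsilon<\lambda$ such that $\theta\setminus C$ is nonstationary in $\theta$ whenever $\varepsilon<\theta\in\Theta$. Then $D$ is a filter. When $\lambda$ is a successor cardinal, it is just the club filter.

By 0.2(b), choose $c:\lambda\to\lambda$ so that, on each of the disjoint intervals $[\nu,\nu^+)$ with $\aleph_0\le\nu<\lambda$, every value $\gamma<\nu^+$ is taken on a stationary subset of $\nu^+$. Given $C\in D$ with witness $\varepsilon$, and $\gamma<\lambda$, take $\theta\in\Theta$ above both $\varepsilon$ and $\gamma$. The stationary set $c^{-1}\{\gamma\}\cap\theta$ meets $C$. Thus

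$$c[C]=\lambda\quad\text{for every } C\in D. \tag{1}$$

**Stage B: A filter on the coordinates.** Fix $H$ as in 0.2(d). Our cube will be $\{0,1\}^H$. For each $A\in[\kappa]^\lambda$ fix a bijection $s_A:\lambda\to A$, and let

$$H_A=\bigl\{h\in H:\ \{i<\lambda: h(s_A(i))=i\}\in D\bigr\}.$$

**1.2 Fact.** *Any $\lambda$ of the sets $H_A$ have a common member.*

*Proof.* Let $B_\varepsilon\in[\kappa]^\lambda$ for $\varepsilon<\lambda$, and write $s_\varepsilon$ for $s_{B_\varepsilon}$. For $j<\lambda$ let

$$W_j=\{s_\varepsilon(i):\varepsilon\le j,\ i\le j\}.$$

The set $W=\bigcup_{j<\lambda}W_j$ has size $\lambda$, so some $h\in H$ satisfies

$$h(\alpha)=\min\{j:\alpha\in W_j\}\quad\text{for all }\alpha\in W.$$

Let $\varepsilon<\theta\in\Theta$. For $i\in[\varepsilon,\theta)$ we have $s_\varepsilon(i)\in W_i$, so $h(s_\varepsilon(i))\le i$. Suppose this inequality is strict on a stationary subset of $\theta$. By Fodor's lemma there is $j<\theta$ such that $h(s_\varepsilon(i))=j$, and hence $s_\varepsilon(i)\in W_j$, for $\theta$ many $i$. This is impossible, as $s_\varepsilon$ is injective and $|W_j|<\theta$. So $h(s_\varepsilon(i))=i$ for all $i<\theta$ outside a nonstationary set. Therefore $h\in H_{B_\varepsilon}$ for every $\varepsilon<\lambda$. $\square_{1.2}$

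Let $F$ consist of the subsets of $H$ that contain an intersection of at most $\lambda$ sets $H_A$. Then $F$ is closed under intersections of $\lambda$ sets, and $\emptyset\notin F$ by 1.2. For $x,y\in\{0,1\}^H$, write $x=_F y$ if $x$ and $y$ agree on a member of $F$.

**Stage C: Dense projections.** By 0.2(c), let $\{d_\gamma:\gamma<\lambda\}$ be dense in $\{0,1\}^H$. For $\alpha<\kappa$ define $x_\alpha\in\{0,1\}^H$ by

$$x_\alpha(h)=d_{c(h(\alpha))}(h).$$

**1.3 Fact.** *Suppose that $A\in[\kappa]^\lambda$ and $y_\alpha=_F x_\alpha$ for all $\alpha\in A$. Then for some $S\in F$ the set $\{y_\alpha{\restriction}S:\alpha\in A\}$ is dense in $\{0,1\}^S$.*

*Proof.* The set

$$S=\{h\in H_A:\ y_\alpha(h)=x_\alpha(h)\text{ for all }\alpha\in A\}$$

is an intersection of $\lambda$ members of $F$, so $S\in F$. Let $p$ be a finite partial function from $S$ to $\{0,1\}$, and choose $\gamma<\lambda$ with $p\subseteq d_\gamma$. Since $\operatorname{dom}p$ is a finite subset of $H_A$, the set

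$$\{i<\lambda:\ h(s_A(i))=i\text{ for all }h\in\operatorname{dom}p\}$$

belongs to $D$. By (1) it has a member $i$ with $c(i)=\gamma$. Put $\alpha=s_A(i)\in A$. For each $h\in\operatorname{dom}p$ we have $h(\alpha)=i$, and so

$$y_\alpha(h)=x_\alpha(h)=d_{c(i)}(h)=d_\gamma(h)=p(h).$$

Thus $y_\alpha$ extends $p$. $\square_{1.3}$

**Stage D: The space.** As $\kappa^\lambda=\kappa$, we can list $[\kappa]^\lambda$ as $\langle A_\beta:\beta<\kappa\rangle$ with every set occurring $\kappa$ times. By recursion on $\beta<\kappa$ we choose $y_\beta=_F x_\beta$ such that

$$A_\beta\subseteq\beta\ \Longrightarrow\ y_\beta\in\overline{\{y_\alpha:\alpha\in A_\beta\}}, \tag{2}$$

where the closure is taken in $\{0,1\}^H$.

If $A_\beta\not\subseteq\beta$, let $y_\beta=x_\beta$. Otherwise let $K$ be the closure in (2). By 1.3 there is $S\in F$ such that the projection of $K$ to $\{0,1\}^S$ is dense. This projection is also compact, so it is all of $\{0,1\}^S$. Choose $y_\beta\in K$ with $y_\beta{\restriction}S=x_\beta{\restriction}S$.

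Let $X=\{y_\beta:\beta<\kappa\}$, with the subspace topology.

**Stage E: Counting.** Each fibre of the map $\beta\mapsto y_\beta$ has size less than $\lambda$. Otherwise, by 1.3, a single point would be dense in $\{0,1\}^S$ for some $S\in F$, which is false because $S\ne\emptyset$. Since $\lambda<\kappa$, any $\kappa$ indices therefore give $\kappa$ distinct points. In particular $|X|=\kappa$.

Now let $Y\subseteq X$ have size $\lambda$, and write $Y=\{y_\alpha:\alpha\in A\}$ with $A\in[\kappa]^\lambda$. By König's theorem $\operatorname{cf}(\kappa)>\lambda$, so $A$ is bounded in $\kappa$. Hence $A_\beta=A\subseteq\beta$ for $\kappa$ many $\beta$. By (2), all the corresponding $y_\beta$ lie in the closure of $Y$. So the closure of $Y$ in $X$ has $\kappa$ points. $\square_{1.1}$

## §2 The countable case and the full result

The next statement is classical (see [En, 3.6.14]). We include a proof for completeness.

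**2.1 Theorem.** *Every infinite closed subset of $\beta\omega$, including $\beta\omega$ itself, has $2^{\mathfrak c}$ points, where $\mathfrak c=2^{\aleph_0}$.*

*Proof.* The points of $\beta\omega$ are subsets of $\mathcal P(\omega)$, so there are at most $2^{\mathfrak c}$ of them. Let $Y$ be infinite and closed. There are pairwise disjoint clopen sets $U_n$ ($n<\omega$) that all meet $Y$. To find them, repeatedly split a clopen set having infinite trace on $Y$ into two clopen sets that both meet $Y$, continue with one having infinite trace, and set the other aside.

By 0.2(c), let $\{d_n:n<\omega\}$ be dense in $\{0,1\}^{\mathfrak c}$. Take a map on $\omega$ with value $d_n$ on $U_n\cap\omega$ for each $n$, and extend it to a continuous $f:\beta\omega\to\{0,1\}^{\mathfrak c}$. As $U_n\cap\omega$ is dense in $U_n$, the map $f$ has value $d_n$ throughout $U_n$. So the compact set $f[Y]$ contains every $d_n$, and hence equals $\{0,1\}^{\mathfrak c}$. $\square_{2.1}$

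**Proof of Theorem 0.1.** For $\lambda=\aleph_0$ take $X=\beta\omega$, and for $\lambda>\aleph_0$ take the space of 1.1. In both cases $X$ is Hausdorff with a base of clopen sets, hence $T_3$, and $|X|=2^{2^\lambda}$. A closed set with at least $\lambda$ points contains the closure of a set of size $\lambda$, so by 2.1 or 1.1 it has $2^{2^\lambda}$ points. $\square_{0.1}$
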